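\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\mtx}[1]{\bm{#1}}
\newcommand{\idiff}[1]{\,\mathrm{d}#1}
\newcommand{\econst}{\mathrm{e}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Self-similar blowup of the HL model: a short proof]{A short proof of exact self-similar blowup\\ for the Hou--Luo model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang, Qin, Wang, and Wei that the 1D Hou--Luo model has an exact self-similar blowup with smooth, algebraically decaying profiles. We apply Schauder's theorem to the velocity, normalized by its value at one point. This normalization supplies the far-field control directly, and only one inequality is needed to close the construction. We recover all the monotonicity, convexity, regularity, and decay statements of the original theorem, and the bound on the scaling exponent improves from $4.53$ to $4.4$.
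\end{abstract}

\maketitle

\section{Introduction}
The 1D Hou--Luo (HL) model is the system
\begin{equation}\label{eqt:HL}
\om_t+u\om_x=\theta_x,\qquad \theta_t+u\theta_x=0,\qquad u_x=\mtx{H}(\om),\qquad x\in\R,
\end{equation}
where $\mtx{H}(\om)(x)=\frac1\pi\,P.V.\int_\R\frac{\om(y)}{x-y}\idiff y$ is the Hilbert transform. Luo and Hou \cite{LH14} introduced it to describe the boundary singularity seen in their simulations of the 3D axisymmetric Euler equations.

Finite-time blowup for the model was proved by Choi et al.\ \cite{CHK17}. With computer assistance, Chen, Hou, and Huang \cite{CHH22} then found a stable self-similar blowup, and Chen and Hou \cite{CH22} carried that approach over to the 2D Boussinesq and 3D Euler equations with boundary. The first construction of HL profiles by hand is due to Huang, Qin, Wang, and Wei \cite{HQWW25}, who adapted their fixed-point method for the generalized Constantin--Lax--Majda model \cite{HQWW24}. The method has since been applied to reductions of the generalized SQG equation \cite{HQSW26}. Recently, Huang and Li \cite{HL26} used the profiles of \cite{HQWW25} as the starting point of an analytic proof of asymptotically self-similar blowup for \eqref{eqt:HL} with $\om_0,\theta_{0,x}\in C_c^\infty(\R)$.

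Our purpose is to simplify the construction of these profiles. The solutions in question have the form
\begin{equation}\label{eqt:ansatz}
\om(x,t)=(T-t)^{c_\om}\,\Omega\left(\frac{x}{(T-t)^{c_l}}\right),\qquad
\theta(x,t)=(T-t)^{c_\theta}\,\Theta\left(\frac{x}{(T-t)^{c_l}}\right).
\end{equation}
The following is \cite[Theorem 1.1]{HQWW25}, with $4.4$ in place of $4.53$.

\begin{theorem}\label{thm:main}
There are $c_l\in(2,4.4)$ and $\Omega,\Theta\in C^\infty(\R)$ such that \eqref{eqt:ansatz}, with $c_\om=-1$ and $c_\theta=c_l-2$, solves \eqref{eqt:HL} for $t<T$, and the following hold.
\begin{enumerate}
\item $\Omega$ is odd and $\Theta$ is even.
\item Each of the functions $F=\Omega/x$ and $F=\Theta'/x$ satisfies $F'\le0$ and $(F'/x)'\ge0$ for $x>0$. Thus $F$ is non-increasing on $[0,\infty)$ and $F(\sqrt s)$ is convex in $s$.
\item $\Omega,\Theta'\in L^\infty(\R)\cap\dot H^p(\R)$ for all $p\ge1$. Also, $\Omega\in L^q(\R)$ for $q>c_l$, and $\Theta'\in L^q(\R)$ for $q>c_l/2$.
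\item As $x\to+\infty$, both $x^{1/c_l}\Omega(x)$ and $x^{2/c_l}\Theta'(x)$ converge to finite positive limits.
\end{enumerate}
\end{theorem}

Let us compare the two proofs. Write $f$ and $g$ for suitable multiples of $\Omega/x$ and of the self-similar velocity divided by $x$. In \cite{HQWW25} one iterates on $f$ under the normalization $g''(0)=1$. Much of the work there goes into keeping $f$ uniformly integrable. This is done by propagating a slope condition at $x=1$, deducing a weak decay rate from it, and upgrading that rate with the help of an auxiliary barrier. Continuity of the map is then proved in a weighted norm.

We iterate on $g$ instead, and we prescribe the value $g(1)=\gamma$, with $\gamma$ slightly larger than $2$. The number $2$ is the threshold for integrability of $f$, and we use it from both sides. Since $g\ge\gamma>2$ on $[1,\infty)$, the function $f$ has a uniformly integrable tail. Since $g\le\gamma\approx2$ on $[0,1]$, the integral of $f$ over $[0,1]$ gains a large logarithm. This gain closes the only estimate left to propagate, $g\le1+N^2x^2$. The slope condition, the two-stage decay argument, the auxiliary barrier, and the weighted norm all disappear, and continuity follows from dominated convergence.

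There are two further simplifications. First, we write the Biot--Savart law as an average (Lemma \ref{lem:K}) from which the preservation of monotonicity and convexity can be read off. This replaces the analysis of two special kernels in \cite{HQWW24,HQWW25}. The formula is an instance of the classical factorization of radial Riesz potentials into one-dimensional fractional integrals; see Rubin \cite{Rub83}. Second, we bound $c_l$ without the nonlocal quadratic form used in \cite{HQWW25}.

Several ideas are taken from \cite{HQWW24,HQWW25}: the use of Schauder's theorem in a class defined by convexity in $x^2$, the explicit integration of the transport equations, the running-average argument of Lemma \ref{lem:shape}, and comparison with a quadratic $g$ as in Lemma \ref{lem:upper}. Section \ref{sec:properties} also follows the outline of \cite{HQWW25}. No result of those papers is assumed, and the standard facts we use are listed in Appendix \ref{sec:facts}. As in \cite{HQWW25}, uniqueness is not addressed, and the bound on $c_l$ is much coarser than the computer-assisted estimate $|c_l-2.99870|\le6\times10^{-5}$ for the profile of \cite{CHH22}.

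Section \ref{sec:equations} reduces the profile equations to one equation for $g$. We solve that equation in Section \ref{sec:existence} and derive the remaining properties in Section \ref{sec:properties}.

\section{Equations for the self-similar profiles}\label{sec:equations}
All functions below are even or odd, so we compute on $x>0$, and monotonicity always refers to this half-line. An even function $F$ is called \emph{convex} (or \emph{concave}) \emph{in $x^2$} if $s\mapsto F(\sqrt s)$ is convex (or concave) on $[0,\infty)$.

\subsection{Self-similar profiles}
With $c_\om=-1$, $c_\theta=c_l-2$, and $u=(T-t)^{c_l-1}U(x/(T-t)^{c_l})$, the ansatz \eqref{eqt:ansatz} solves \eqref{eqt:HL} provided that
\begin{equation}\label{eqt:profile}
(c_lx+U)\Omega'+\Omega=\Theta',\qquad (c_lx+U)\Theta'=(c_l-2)\Theta,\qquad U(x)=\int_0^x\mtx{H}(\Omega)\idiff y.
\end{equation}
We express the last relation through the operator
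\begin{equation}\label{eqt:K}
\mtx{K}(f)(x):=\frac2\pi\int_0^1\int_0^\infty f\left(\sqrt{y^2+(1-t^2)x^2}\right)\idiff y\idiff t .
\end{equation}

\begin{lemma}\label{lem:K}
Let $f$ be even and continuous, with $0\le f\le C(1+|x|)^{-1-\delta}$ for some $\delta>0$. Then
\[\int_0^x\mtx{H}(yf)\idiff y=-x\mtx{K}(f)(x).\]
If $f$ is non-increasing and convex in $x^2$, then so is $\mtx{K}(f)$.
\end{lemma}

\begin{proof}
The odd function $xf$ lies in $L^q(\R)$ for large $q$, and $\mtx{H}(\mathbf{1}_{[0,x]})(r)=\frac1\pi\ln|r/(r-x)|$. By the antisymmetry of $\mtx{H}$,
\[\int_0^x\mtx{H}(yf)\idiff y=-\frac1\pi\int_0^\infty rf(r)\ln\left|\frac{x+r}{x-r}\right|\idiff r.\]
In \eqref{eqt:K}, replace $y$ by $r=\sqrt{y^2+(1-t^2)x^2}$ and integrate in $t$ first. With $t_0=\sqrt{(1-r^2/x^2)_+}$, we obtain
\[\mtx{K}(f)(x)=\frac2\pi\int_0^\infty rf(r)\int_{t_0}^1\frac{\idiff t}{\sqrt{r^2-x^2+x^2t^2}}\idiff r=\frac1{\pi x}\int_0^\infty rf(r)\ln\left|\frac{x+r}{x-r}\right|\idiff r.\]
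This proves the identity. The last claim holds because $y^2+(1-t^2)x^2$ is a non-decreasing affine function of $x^2$.
\end{proof}

\subsection{Reduction to the velocity}
Let $g\ge1$ be even and locally Lipschitz, with $g(0)=1$ and $d:=g(\infty)/2\in(1,\infty)$. We associate with $g$ the functions
\begin{equation}\label{eqt:psi}
\psi(x):=\exp\left(-\int_0^x\frac{g(y)-1}{yg(y)}\idiff y\right),\qquad \phi:=x\psi,\qquad m:=\frac{\psi^2}{g},
\end{equation}
and
\begin{equation}\label{eqt:f}
f(x):=d\,\psi(x)^{1-d}\int_0^1t^{d-1}\frac{\psi(tx)^{d+1}}{g(tx)^2}\idiff t .
\end{equation}
The functions $\psi,m,f$ are positive, even, continuous, and equal to $1$ at the origin, and $m\le\psi^2\le1$. We have $xg\phi'=\phi$, so $\phi'=\psi/g$ and $\phi\phi'=xm$. Formula \eqref{eqt:f} can therefore be written as $\phi^{d-1}xf=d\int_0^x\phi^{d-1}(\phi')^2\idiff y$. Differentiation gives
\begin{align}
g\,(xf)'+(d-1)f&=dm,\label{eqt:f_ode}\\
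-gm'&=\left(g'+2\,\frac{g-1}{x}\right)m,\label{eqt:m_ode}\\
(x\psi^2)'&=\left(\frac2g-1\right)\psi^2=2m-\psi^2.\label{eqt:psi_ode}
\end{align}

\begin{proposition}\label{prop:reduction}
Suppose that $f$ decays as in Lemma \ref{lem:K} and that, for some $\lambda>0$,
\begin{equation}\label{eqt:main}
g=2d-\lambda\mtx{K}(f).
\end{equation}
Then a solution of \eqref{eqt:profile} is given by
\begin{equation}\label{eqt:solution}
c_l=\frac{2d}{d-1},\qquad \Omega=\frac{\lambda}{d-1}\,xf,\qquad \Theta=\frac{\lambda d}{2(d-1)^2}\,\phi^2,\qquad\text{with}\quad\Theta'=\frac{\lambda d}{(d-1)^2}\,xm.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{lem:K} and \eqref{eqt:main} give $c_lx+U=xg/(d-1)$. The first equation in \eqref{eqt:profile} is then \eqref{eqt:f_ode}. The second follows from $xg\phi'=\phi$ and $c_l-2=2/(d-1)$.
\end{proof}

\section{Existence of a solution by a fixed-point method}\label{sec:existence}

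\subsection{The fixed-point problem}
We fix a small number $\eps$ and three constants determined by it:
\[\eps:=\frac1{400},\qquad \gamma:=\frac{2}{1-\eps}\in(2,3),\qquad N:=\econst^{1/\eps},\qquad \delta:=\frac\eps4.\]
Let $\V$ be the Banach space of even continuous functions on $\R$ that have a finite limit at infinity, with the supremum norm. Define
\[\D:=\left\{g\in\V:\ g\text{ is concave in }x^2,\quad 1\le g\le1+N^2x^2,\quad g(1)=\gamma\right\}.\]
This set is closed and convex, and it contains $\min\{1+N^2x^2,\gamma\}$.

Let $g\in\D$. A concave function on $[0,\infty)$ that is bounded below cannot decrease, so $g$ is non-decreasing. In particular,
\begin{equation}\label{eqt:d}
\gamma\le2d,\qquad g\le2d,\qquad d-1\ge\eps d.
\end{equation}
Concavity also shows that $g$ is locally Lipschitz and that
\begin{equation}\label{eqt:concave}
\frac{g'}{2x}\quad\text{and}\quad\frac{g-1}{x^2}\quad\text{are non-increasing, with values in }[0,N^2].
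\end{equation}
At a corner, a prime denotes the right derivative. With $f$ given by \eqref{eqt:f}, we set
\begin{equation}\label{eqt:R}
J:=\mtx{K}(f)(0)-\mtx{K}(f),\qquad \lambda:=\frac{\gamma-1}{J(1)},\qquad \mtx{R}(g):=1+\lambda J.
\end{equation}
We will see that $J$ is finite and $J(1)>0$. The choice of $\lambda$ makes $\mtx{R}(g)(1)=\gamma$ automatic. In the four lemmas below, $g$ is an arbitrary element of $\D$.

\subsection{Monotonicity and convexity}

\begin{lemma}\label{lem:shape}
The functions $-m'/x$ and $-f'/x$ are non-negative, bounded, and non-increasing. Hence $m$ and $f$ are non-increasing and convex in $x^2$. Moreover,
\begin{equation}\label{eqt:f_lower}
f\ge m\qquad\text{and}\qquad-\frac{f'}{xf}\ge\frac{g-1}{x^2g}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqt:m_ode},
\[-\frac{m'}{x}=\frac mg\left(\frac{g'}x+2\,\frac{g-1}{x^2}\right).\]
The right side is non-negative, so $m$ is non-increasing. By \eqref{eqt:concave}, the right side is then bounded and non-increasing.

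Next let $h:=(f-m)/x^2$ and $B:=x^3\phi^{d-1}$. From $xg\phi'=\phi$, \eqref{eqt:f_ode}, and \eqref{eqt:m_ode} we get
\[(Bh)'=\frac{\phi^{d-1}}g\,(xg'+g-1)\,m,\qquad B'=\frac{\phi^{d-1}}g\,(3g+d-1)\,x^2.\]
Both $B$ and $Bh$ vanish at the origin, so
\[h(x)=\frac1{B(x)}\int_0^xQB'\idiff y,\qquad Q:=\frac{m}{3g+d-1}\left(\frac{g'}x+\frac{g-1}{x^2}\right).\]
The function $Q$ is non-negative, bounded, and non-increasing, and its running average $h$ inherits these three properties. In particular $f\ge m$. Finally, \eqref{eqt:f_ode} reads
\[-\frac{f'}x=\frac1g\left(\frac{g-1}{x^2}\,f+dh\right).\]
This gives the second inequality in \eqref{eqt:f_lower}, so $f$ is non-increasing. The right side is therefore bounded and non-increasing as well.
\end{proof}

\subsection{Decay estimates}
The normalization $g(1)=\gamma$ enters through the following observation. By \eqref{eqt:psi_ode}, we have $x\,\partial_x\ln(x^{1+\eps}\psi^2)=2/g-2/\gamma$. Hence
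\begin{equation}\label{eqt:key}
x^{1+\eps}\psi^2\ \text{ is non-decreasing on $(0,1]$ and non-increasing on $[1,\infty)$.}
\end{equation}

\begin{lemma}\label{lem:decay}
There is a constant $C$, independent of $g\in\D$, such that
\[f(x)\le C(1+|x|)^{-1-\delta},\qquad 0\le\mtx{K}(f)(x)\le C(1+|x|)^{-\delta}.\]
\end{lemma}

\begin{proof}
By \eqref{eqt:key}, $m\le\psi^2\le\min\{1,x^{-1-\eps}\}\le x^{-1-\delta}$. Put $z:=x^{1+\delta}f$. Then \eqref{eqt:f_ode} and \eqref{eqt:d} yield
\[xgz'=(\delta g-d+1)z+dx^{1+\delta}m\le d\left(1-\frac{\eps z}2\right).\]
Since $z(0)=0$, it follows that $z\le2/\eps$. Together with $f\le1$, this proves the first bound. The second follows from the first, because $\mtx{K}(f)\le\mtx{K}(f)(0)$ and, by homogeneity,
\[\mtx{K}(|\cdot|^{-1-\delta})(x)=\frac{2}{\pi}\,x^{-\delta}\int_0^1\frac{\idiff t}{(1-t^2)^{\delta/2}}\int_0^\infty\frac{\idiff y}{(1+y^2)^{(1+\delta)/2}},\]
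where both integrals converge.
\end{proof}

\subsection{Estimates of $J$}
It remains to show that $\mtx{R}$ preserves the bound $g\le1+N^2x^2$. We estimate $J(x)$ from above and $J(1)$ from below. The first estimate is stated for a general constant $n$, since we will need it again in Section \ref{sec:exponent}.

\begin{lemma}\label{lem:upper}
If $n>0$ and $g\le1+n^2x^2$ on $\R$, then $\psi^2\ge(1+n^2x^2)^{-1}$ and $J(x)\le nx^2/2$.
\end{lemma}

\begin{proof}
The bound on $\psi$ is immediate from \eqref{eqt:psi}, and it gives $f\ge m\ge(1+n^2x^2)^{-2}$. Convexity in $x^2$ implies $f(y)-f(\sqrt{y^2+\sigma})\le-\sigma f'(y)/(2y)$ for $\sigma\ge0$. We take $\sigma=(1-t^2)x^2$ in \eqref{eqt:K} and integrate by parts:
\[\frac{J(x)}{x^2}\le\frac2{3\pi}\int_0^\infty\frac{-f'(y)}{y}\idiff y=\frac2{3\pi}\int_0^\infty\frac{1-f(y)}{y^2}\idiff y\le\frac{2n}{3\pi}\int_0^\infty\frac{2+y^2}{(1+y^2)^2}\idiff y=\frac n2.\qedhere\]
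\end{proof}

\begin{lemma}\label{lem:lower}
We have $J(1)\ge1/N$, and hence $0<\lambda\le2N$.
\end{lemma}

\begin{proof}
The function $(g-1)/(x^2g)$ is non-increasing, and its value at $\sqrt2$ is at least $1/4$ because $g(\sqrt2)>2$. By \eqref{eqt:f_lower}, $\econst^{x^2/8}f$ is non-increasing on $[0,\sqrt2]$. So for $y,\sigma\in[0,1]$,
\[f(y)-f\left(\sqrt{y^2+\sigma}\right)\ge\left(1-\econst^{-\sigma/8}\right)f(y)\ge\frac\sigma9f(y).\]
Taking $\sigma=1-t^2$ and discarding the non-negative contribution of $y>1$, we find
\[J(1)\ge\frac4{27\pi}\int_0^1f\idiff y.\]
Now let $1/N\le y\le1$. Lemma \ref{lem:upper} gives $\psi(1/N)^2\ge1/2$. By \eqref{eqt:key} and $N^\eps=\econst$, we get $y^{1+\eps}\psi(y)^2\ge1/(2\econst N)$. Since $g(y)\le\gamma<3$, this yields $f(y)\ge m(y)\ge1/(6\econst Ny)$. Therefore
\[J(1)\ge\frac4{27\pi}\cdot\frac{\ln N}{6\econst N}=\frac{800}{81\pi\econst}\cdot\frac1N>\frac1N.\qedhere\]
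\end{proof}

\subsection{Existence of a fixed point}

\begin{theorem}\label{thm:fixed}
There are $g\in\D$ and $\lambda>0$ that satisfy \eqref{eqt:main}.
\end{theorem}

\begin{proof}
We check the hypotheses of Schauder's theorem (Fact \ref{fact:Schauder}) for $\mtx{R}$.

\emph{Invariance.} Let $g\in\D$. By Lemmas \ref{lem:K}, \ref{lem:shape}, and \ref{lem:decay}, the function $J$ belongs to $\V$, is non-negative, and is concave in $x^2$. Lemmas \ref{lem:upper} and \ref{lem:lower} give $\lambda J\le2N\cdot Nx^2/2=N^2x^2$. Thus $\mtx{R}(g)\in\D$.

\emph{Compactness.} By \eqref{eqt:concave}, the elements of $\D$ are uniformly Lipschitz on each bounded interval. By Lemmas \ref{lem:decay} and \ref{lem:lower},
\[0\le\mtx{R}(g)(\infty)-\mtx{R}(g)(x)=\lambda\mtx{K}(f)(x)\le2NC(1+|x|)^{-\delta}.\]
Since also $\mtx{R}(g)(0)=1$, the Arzel\`a--Ascoli theorem shows that $\mtx{R}(\D)$ is relatively compact in $\V$.

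\emph{Continuity.} Let $g_j\to g$ in $\D$, so that $d_j\to d$. We apply dominated convergence three times. The integrands in \eqref{eqt:psi} are at most $N^2y$, so $\psi_j\to\psi$ pointwise. Those in \eqref{eqt:f} are at most $1$, so $f_j\to f$ pointwise. Those in \eqref{eqt:K} are at most $C(1+y)^{-1-\delta}$, so $\mtx{K}(f_j)\to\mtx{K}(f)$ pointwise. Hence $\mtx{R}(g_j)\to\mtx{R}(g)$ pointwise, and by relative compactness also in $\V$.

We obtain $g\in\D$ with $g=1+\lambda J$. Letting $x\to\infty$ gives
\begin{equation}\label{eqt:limit}
2d-1=\lambda\mtx{K}(f)(0)=\frac{2\lambda}\pi\int_0^\infty f\idiff y,
\end{equation}
and \eqref{eqt:main} follows.
\end{proof}

\section{Properties of a fixed-point solution}\label{sec:properties}
From now on, $g$ is the fixed point found in Theorem \ref{thm:fixed}, and $c_l=2d/(d-1)$.

\subsection{Regularity}
For $\alpha\ge0$, let $\mtx{A}_\alpha(v)(x):=\int_0^1t^\alpha v(tx)\idiff t$. By Minkowski's inequality, $\mtx{A}_\alpha$ is bounded on $H^k=H^k(\R)$ for every integer $k\ge0$.

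\begin{theorem}\label{thm:regularity}
The functions $f$, $m$, $(xf)'$, and $(xm)'$ belong to $H^k$ for every $k$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:shape} gives $|f'|,|m'|\le C|x|$, and convexity in $x^2$ gives $|f'|,|m'|\le2/|x|$. Together with Lemma \ref{lem:decay}, this shows that $f,m\in H^1$.

Assume that $f,m\in H^k$ for some $k\ge1$. We have $\mtx{H}(xf)=x\mtx{H}(f)-\mtx{K}(f)(0)$. So Lemma \ref{lem:K}, \eqref{eqt:main}, and \eqref{eqt:limit} imply $(xg)'=1+\lambda x\mtx{H}(f)$. Consequently,
\[a:=\frac{g-1}x=\lambda\mtx{A}_1(\mtx{H}(f))\in H^k,\qquad g'=\lambda\mtx{H}(f)-a\in H^k.\]
As $g\ge1$, multiplication by $1/g$ preserves $H^k$, and $H^k$ is an algebra. By \eqref{eqt:m_ode} and \eqref{eqt:f_ode}, the following functions all lie in $H^k$:
\[P:=\frac{g'+2a}g,\qquad m'=-Pm,\qquad (xf)'=\frac{dm-(d-1)f}g,\qquad r:=a\,(xf)'.\]
Writing $g=1+xa$ in \eqref{eqt:f_ode}, we get $xf'+d(f-m)=-xr$. Equivalently, $(x^d(f-m))'=-x^d(m'+r)$ for $x>0$. Hence $f-m=-x\mtx{A}_d(m'+r)$, and
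\[f'=d\,\mtx{A}_d(m'+r)-r\in H^k.\]
Thus $f,m\in H^{k+1}$. By induction, $f$, $m$, $P$, and $(xf)'$ lie in every $H^k$.

Finally, $xm$ is bounded and $(xm)'=m-P\,xm$. Differentiating this identity repeatedly shows that all derivatives of $xm$ are bounded. The same identity then gives $(xm)'\in H^k$ for every $k$.
\end{proof}

\subsection{Asymptotic behavior}

\begin{theorem}\label{thm:asymptotic}
As $x\to+\infty$, the functions $x^{1+1/c_l}f$ and $x^{1+2/c_l}m$ have finite positive limits.
\end{theorem}

\begin{proof}
By \eqref{eqt:main} and Lemma \ref{lem:decay}, $x\phi'/\phi=1/g=1/(2d)+O(x^{-\delta})$. Hence $\phi\sim Lx^{1/(2d)}$ for some $L\in(0,\infty)$, and
\[xm=\frac{\phi^2}{xg}\sim\frac{L^2}{2d}\,x^{1/d-1}=\frac{L^2}{2d}\,x^{-2/c_l}.\]
Moreover, $\phi^{d-1}(\phi')^2=\phi^{d+1}/(xg)^2=O(x^{-3/2+1/(2d)})$ is integrable at infinity, since $d>1$. Therefore
\[xf=d\,\phi^{1-d}\int_0^x\phi^{d-1}(\phi')^2\idiff y\sim\left(dL^{1-d}\int_0^\infty\phi^{d-1}(\phi')^2\idiff y\right)x^{-1/c_l}.\qedhere\]
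\end{proof}

\subsection{Estimate of the scaling exponent}\label{sec:exponent}

\begin{theorem}\label{thm:exponent}
We have $d>11/6$, and hence $2<c_l<4.4$.
\end{theorem}

\begin{proof}
Define $n\in(0,N]$ by $n^2=\sup_{x>0}(g-1)/x^2$. Lemma \ref{lem:upper} gives $g-1=\lambda J\le\lambda nx^2/2$, so $\lambda\ge2n$. Next we integrate \eqref{eqt:f_ode} and \eqref{eqt:psi_ode} over $(0,\infty)$. The functions $xf$ and $x\psi^2$ vanish at both ends, and thus
\[(d-1)\int_0^\infty f\idiff x=d\int_0^\infty m\idiff x+\int_0^\infty g'xf\idiff x\ge d\int_0^\infty m\idiff x=\frac d2\int_0^\infty\psi^2\idiff x.\]
Combining these two inequalities with \eqref{eqt:limit}, we obtain
\begin{equation}\label{eqt:d_bound}
2d-3+\frac1d=\frac{(2d-1)(d-1)}d\ge\frac{2n}\pi\int_0^\infty\psi^2\idiff x.
\end{equation}
Suppose that $d\le11/6$. Then $g\le4$, so $x^{3/2}\psi^2$ is non-decreasing by \eqref{eqt:psi_ode}. Let $x_0=\sqrt3/n$. Lemma \ref{lem:upper} gives $\psi^2\ge(1+n^2x^2)^{-1}$ on $[0,x_0]$, and hence $\psi^2\ge\frac14(x/x_0)^{-3/2}$ on $[x_0,\infty)$. The right side of \eqref{eqt:d_bound} is therefore at least
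\[\frac2\pi\left(\frac\pi3+\frac{\sqrt3}2\right)=\frac23+\frac{\sqrt3}\pi>\frac23+\frac6{11}.\]
But the left side is increasing for $d\ge1$ and equals $\frac23+\frac6{11}$ at $d=11/6$, which is a contradiction. The bounds on $c_l=2+2/(d-1)$ follow, since $d$ is finite.
\end{proof}

We now assemble the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $c_l,\Omega,\Theta$ by \eqref{eqt:solution}, using the fixed point of Theorem \ref{thm:fixed}. The profiles are smooth by Theorem \ref{thm:regularity}, and they solve \eqref{eqt:profile} by Proposition \ref{prop:reduction} and Lemma \ref{lem:decay}. Theorem \ref{thm:exponent} gives $c_l\in(2,4.4)$.

Property (1) holds by construction. Since $\Omega/x$ and $\Theta'/x$ are positive multiples of $f$ and $m$, property (2) follows from Lemma \ref{lem:shape} and property (4) from Theorem \ref{thm:asymptotic}. The $L^\infty$ and $L^q$ statements in (3) are consequences of (4). The $\dot H^p$ statements hold because $\Omega'$ and $\Theta''$ lie in every $H^k$, by Theorem \ref{thm:regularity}.
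\end{proof}

\appendix

\section{Standard facts}\label{sec:facts}
The Hilbert transform is bounded on $L^q(\R)$ for $1<q<\infty$ and is an isometry of each $H^k(\R)$. It is antisymmetric: $\int\mtx{H}(v)w=-\int v\mtx{H}(w)$ for $v\in L^q$ and $w\in L^{q/(q-1)}$. See \cite[Section 5.1]{Gra14}. We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT01}.

\begin{fact}\label{fact:Schauder}
A continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point whenever its image is relatively compact.
\end{fact}

\end{document}
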